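\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\win}{win}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Superlinear exponents for size-Ramsey numbers of tight paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-colour size-Ramsey number of the $k$-uniform tight path on $n$ vertices is linear in $n$, but the dependence of the constant on $r$ and $k$ is not understood. For graphs the constant is $r^{2+o(1)}$, and for hypergraphs the best lower bound, due to Bal, DeBiasio and Lo, has order $r^k$. We prove that $r^k$ is not the right order for any $k\geq 3$. The constant is $\Omega(r^4)$ for $k=3$, and $\Omega_k(r^{k\ln k-O(k)})$ in general. For two colours, we improve the lower bound on the constant from $\Omega(\log k)$ to $\Omega(k/\log k)$. We also show that the least maximum degree of an $r$-Ramsey hypergraph for a long $3$-uniform tight path is $r^{3+o(1)}$. Our approach resembles a stabilisation argument that Bishnoi and Tomon used to construct strong blocking sets, with conditional probabilities in place of linear spans.
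\end{abstract}

\section{Introduction}

A hypergraph $H$ is \emph{$r$-Ramsey} for a hypergraph $P$ if every colouring of the edges of $H$ with $r$ colours contains a monochromatic copy of $P$. The \emph{size-Ramsey number} $\hat R_r(P)$, introduced by Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}, is the least number of edges of such an $H$. The central examples are paths. Beck \cite{Beck} proved that the size-Ramsey number of the $n$-vertex path is linear in $n$. With $r$ colours it is $\Omega(r^2n)$ by a result of Dudek and Pra{\l}at \cite{DP}, and $O((r^2\log r)n)$ by a result of Krivelevich \cite{Kri}. Beke, Li and Sahasrabudhe \cite{BLS} showed that the latter is the correct order.

The \emph{tight path} $P_n^{(k)}$ has vertices $v_1,\dots,v_n$, and its edges are the $n-k+1$ sets of $k$ consecutive vertices. Dudek, La Fleur, Mubayi and R\"odl \cite{DLMR} asked whether its size-Ramsey number is also linear. This was proved for $k=3$ and $r=2$ by Han, Kohayakawa, Letzter, Mota and Parczyk \cite{HKLMP}, and in general by Letzter, Pokrovskiy and Yepremyan \cite{LPY}. These proofs leave open how the constant depends on $r$ and $k$. The question matters in applications. Bishnoi and Tomon \cite{BT} used a Ramsey theorem for tight paths to construct strong blocking sets, and needed a separate argument to obtain a reasonable constant.

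Two general lower bounds are known. Winter \cite{Win} proved that $\hat R_2(P_n^{(k)})\geq \lceil\log_2(k+1)\rceil n-O_k(1)$. Bal, DeBiasio and Lo \cite{BDL} proved that
$$\hat R_r(P_n^{(k)})=\Omega_k(r^kn).$$
The exponent $k$ is a natural candidate for the truth. It is correct for graphs, and it is shown in \cite{BDL} that the short path $P_{2k}^{(k)}$ has size-Ramsey number $\Theta_k(r^k)$.

\subsection{Our results}

We show that the exponent is larger than $k$ for every $k\geq 3$, and that it is not even $O(k)$. Throughout the paper, let
$$\ell_k=\left\lceil \frac k2+\frac k3+\dots+\frac kk\right\rceil .$$
Thus $\ell_3=3$, $\ell_4=5$ and $\ell_5=7$. In general $\ell_k\geq k$ for $k\geq 3$, and $\ell_k=k\ln k-O(k)$. Our main result, Theorem \ref{thm:many}, states that for large $n$,
$$\hat R_r(P_n^{(k)})=\Omega_k(r^{\ell_k+1}n).$$
When $r$ is small compared to $k$, we prove in Theorem \ref{thm:few} that for large $n$,
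$$\hat R_r(P_n^{(k)})\geq \left(\frac{k}{10r\ln k}\right)^{r-1}n.$$
For $r=2$ and large $k$, this replaces the logarithm in Winter's bound by an almost linear function of $k$.

Our argument resembles the construction of Bishnoi and Tomon \cite{BT} over large fields. They label each vertex of an expander by a level at which the local linear algebra stabilises, and pass to the most popular label. They then carry a local tuple along a tree-like configuration, exchanging one element at a time. We label each edge of an arbitrary hypergraph by a level at which a conditional probability stabilises, and also pass to the most popular label. The object that we carry is a nearby vertex, which survives every exchange of one element. In \cite{BT} such an invariant shows that a large configuration exists. Here it prevents a tight path from leaving a bounded neighbourhood. This argument is given in Section \ref{sect:stable}, after some preparation in Section \ref{sect:background}.

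We start with few colours in Section \ref{sect:few}, since this case shows the mechanism in its simplest form. The main result is proved in Section \ref{sect:many}. In Section \ref{sect:degree}, we minimise the maximum degree of the Ramsey hypergraph instead of its size. For graphs the answer is linear in $r$ \cite{ADOV,KMW}. We show that for $k=3$ it is $r^3$ up to a polylogarithmic factor, and that our main lemma is sharp in this case. Finally, Section \ref{sect:hdx} derives a lower bound on the degree of high-dimensional expanders.

We do not determine the order of $\hat R_r(P_n^{(k)})$, and we prove no upper bound on it. The construction in Section \ref{sect:degree} suggests that the correct exponent of $r$ may be $\binom k2+1$. Our lower bound reaches this value only for $k\leq 3$.

\section{Background}\label{sect:background}

\subsection{Tight components}

A \emph{$k$-graph} is a finite $k$-uniform hypergraph, which we identify with its edge set. We always assume $k\geq 2$. The \emph{degree} of a vertex is the number of edges containing it, and the \emph{sides} of an edge are its subsets of size $k-1$.

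\begin{definition}[Tight component]
Two edges are \emph{adjacent} if they have a common side. The \emph{tight components} of a $k$-graph are the connected components of this adjacency relation.
\end{definition}

\begin{definition}[Scattered subgraph]
A subgraph $Q$ of a $k$-graph $F$ is \emph{local} if there is a vertex $z$ such that every edge of $Q$ intersects an edge of $F$ containing $z$. A subgraph of $F$ is \emph{scattered} if all its tight components are local in $F$.
\end{definition}

Our colour classes will avoid tight paths for one of the following two reasons.

\begin{lemma}\label{lemma:nopath}
Let $F'$ be a $k$-graph. Each of the following implies that $F'$ contains no copy of $P_n^{(k)}$.
\begin{itemize}
\item[(i)] $F'$ is a scattered subgraph of a $k$-graph of maximum degree at most $\Delta$, and $k\Delta^2<n-k+1$.
\item[(ii)] All but at most $m$ edges of $F'$ intersect a vertex set $U$, and $k|U|+m<n-k+1$.
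\end{itemize}
\end{lemma}

\begin{proof}
A tight path lies in one tight component. The edges through a vertex $z$ cover at most $k\Delta$ vertices, so a local subgraph has at most $k\Delta^2$ edges. This proves (i). For (ii), note that every vertex lies in at most $k$ edges of a tight path.
\end{proof}

Using (ii) to dispose of vertices of large degree is a standard step in lower bounds on size-Ramsey numbers.

\subsection{Correlated sampling}

We need many parties to choose elements of a set without communicating, so that parties with similar preferences often agree. The following method is well known; see \cite{KT,AS}.

\begin{definition}[Race]
A \emph{race} on a finite set $\Omega$ is a family $(\xi_w)_{w\in\Omega}$ of independent exponential random variables of mean $1$. If $f:\Omega\to[0,\infty)$ is not identically zero, its \emph{winner} $\win(f)$ is the element $w$ with $f(w)>0$ that minimises $\xi_w/f(w)$.
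\end{definition}

\begin{lemma}\label{lemma:race}
Let $f_1,\dots,f_m:\Omega\to[0,\infty)$ be functions, none identically zero. Then
$$\PP[\win(f_1)=\dots=\win(f_m)]\geq \frac{\sum_w\min_i f_i(w)}{\sum_w\max_i f_i(w)}.$$
\end{lemma}

\begin{proof}
Write $f^-=\min_if_i$ and $f^+=\max_if_i$. For $w$ with $f^-(w)>0$, let $A_w$ be the event that $\xi_w/f^-(w)<\xi_u/f^+(u)$ for all $u\neq w$ with $f^+(u)>0$. On $A_w$, every $f_i$ has winner $w$, so these events are disjoint. The minimum of independent exponential variables is attained by each with probability proportional to its rate. Hence
$$\PP[A_w]=\frac{f^-(w)}{f^-(w)+\sum_{u\neq w}f^+(u)}\geq\frac{f^-(w)}{\sum_uf^+(u)}.$$
Summing over $w$ finishes the proof.
\end{proof}

\section{Stable edges}\label{sect:stable}

The main lemma of the paper is the following. For a weight function $\mu$ on the edges, $\mu(F')$ denotes the total weight of a subgraph $F'$.

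\begin{lemma}\label{lemma:main}
For every $k$ there is $c_k\in(0,1)$ such that the following holds. Let $F$ be a $k$-graph of maximum degree at most $\Delta$, where $\Delta\geq1$, and let $\mu:F\to[0,\infty)$. Then $F$ has a scattered subgraph $F'$ with
$$\mu(F')\geq c_k\Delta^{-1/\ell_k}\mu(F).$$
\end{lemma}

To see where the exponent comes from, consider a regular $3$-partite $3$-graph. Suppose that every vertex has $d_1$ neighbours in each other part, and that every side lies in $d_2$ edges. We can keep one edge above every side between the first two parts, which retains a $1/d_2$ fraction of the edges. Alternatively, every vertex of the first two parts can use a race to pick a neighbour in the third, and we keep the edges on which the two picks agree. This retains about a $d_2/d_1$ fraction. Both subgraphs are scattered, and since $\Delta=d_1d_2$, one of the two fractions is at least about $\Delta^{-1/3}$. The proof below finds a suitable strategy without any regularity.

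\begin{proof}[Proof of Lemma \ref{lemma:main}]
Delete the edges of weight zero; we may assume that some edge remains. A random partition of the vertices into parts $V_1,\dots,V_k$ makes each edge transversal with probability $k!/k^k$. So, at the cost of this factor, we may assume that $F$ is $k$-partite. Normalise $\mu$ to be a probability measure, and let $X=(X_1,\dots,X_k)$ be a random edge with law $\mu$.

For an edge $e$ and $S\subset[k]$, let $e_S$ be the tuple of its vertices in the parts indexed by $S$. For nonempty $S$, $j\notin S$ and a possible value $\tau$ of $X_S$, define
$$p_j(v\mid\tau)=\PP[X_j=v\mid X_S=\tau],\qquad p_e(j,S)=p_j(e_j\mid e_S).$$
We write $S-i$ for $S\setminus\{i\}$. Set $\ell=\ell_k$, $K=k3^k$ and $\rho=(K^k\Delta)^{-1/\ell}<1$. Call an edge $e$ \emph{typical} if
\begin{itemize}
\item[(a)] $p_e(j,S)\leq Kp_e(j,S')$ whenever $\emptyset\neq S\subset S'\subset[k]-j$, and
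\item[(b)] $\PP[X=e\mid X_a=e_a]\geq 1/(K\Delta)$ for every $a\in[k]$.
\end{itemize}
For fixed $j,S,S'$, summing over the values $\tau$ of $X_{S'}$ gives
$$\EE\,\frac{p_X(j,S)}{p_X(j,S')}=\sum_\tau\PP[X_{S'}=\tau]\sum_{v:\,p_j(v\mid\tau)>0}p_j(v\mid\tau_S)\leq1.$$
By Markov's inequality, $X$ violates this instance of (a) with probability at most $1/K$. It also violates each instance of (b) with probability at most $1/K$, as a vertex lies in at most $\Delta$ edges. There are at most $k3^{k-1}+k\leq K/2$ instances in total, so $X$ is typical with probability at least $1/2$.

Next, we label the edges. An edge $e$ is
\begin{itemize}
\item \emph{$j$-heavy} if $p_e(j,[k]-j)\geq\rho$;
\item \emph{$(j,S)$-stable}, where $j\notin S$ and $|S|\geq2$, if $p_e(j,S-i)\geq\rho\, p_e(j,S)$ for every $i\in S$.
\end{itemize}

\begin{claim}
Every typical edge is $j$-heavy for some $j$, or $(j,S)$-stable for some $j$ and $S$.
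\end{claim}

\begin{proof}
Suppose that $e$ is a counterexample, and fix $j$. Let $S^j_1=[k]-j$, so that $p_e(j,S_1^j)<\rho$. As long as $|S_t^j|\geq2$, the edge $e$ is not $(j,S^j_t)$-stable. So we can delete an element of $S_t^j$ to obtain a set $S^j_{t+1}$ with $p_e(j,S^j_{t+1})<\rho\, p_e(j,S^j_t)$. This gives an ordering $i^j_1,\dots,i^j_{k-1}$ of $[k]-j$ such that
$$S_t^j=\{i^j_t,\dots,i^j_{k-1}\}\quad\text{and}\quad p_e(j,S_t^j)<\rho^t\qquad\text{for }t=1,\dots,k-1.$$
For nonempty $S\subset[k]-j$, let $t_j(S)$ be the least $t$ with $i^j_t\in S$. Then $S\subset S^j_{t_j(S)}$, so (a) implies
\begin{equation}\label{eq:small}
p_e(j,S)<K\rho^{t_j(S)}.
\end{equation}

Let $a_1,\dots,a_k$ be a uniformly random ordering of $[k]$, and put
$$T=\sum_{m=1}^{k-1}t_{a_{m+1}}(\{a_1,\dots,a_m\}).$$
Given $a_{m+1}=j$, the set $\{a_1,\dots,a_m\}$ is a uniformly random $m$-subset of $[k]-j$. The least element of a random $m$-subset of $\{1,\dots,k-1\}$ has expectation $k/(m+1)$. Therefore $\EE T=k/2+\dots+k/k$. As $T$ is an integer, some ordering has $T\geq\ell$. For this ordering, the chain rule and \eqref{eq:small} give
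$$\PP[X=e\mid X_{a_1}=e_{a_1}]=\prod_{m=1}^{k-1}p_e(a_{m+1},\{a_1,\dots,a_m\})<K^{k-1}\rho^{\ell}=\frac1{K\Delta},$$
which contradicts (b).
\end{proof}

There are at most $k2^k$ labels. Hence $X$ has some fixed label with probability at least $\gamma=1/(k2^{k+1})$. We distinguish two cases. In both, we use that adjacent edges of $F$ differ in exactly one coordinate.

\medskip\noindent
\emph{Case 1: the label is $j$-heavy.} For each value $\tau$ of $X_{[k]-j}$, put into $F'$ one edge of largest weight among those containing $\tau$. Then
$$\mu(F')=\sum_\tau\PP[X_{[k]-j}=\tau]\max_vp_j(v\mid\tau)\geq\rho\,\PP[X\text{ is $j$-heavy}]\geq\rho\gamma.$$
Adjacent edges of $F'$ cannot differ in coordinate $j$. So the edges of each tight component have a common vertex, and $F'$ is scattered.

\medskip\noindent
\emph{Case 2: the label is $(j,S)$-stable.} Run a single race on $V_j$. For every $i\in S$ and every value $\sigma$ of $X_{S-i}$, let $z(\sigma)$ be the winner of $p_j(\,\cdot\mid\sigma)$. Let $F'$ consist of the edges $e$ for which $z(e_{S-i})$ is the same vertex for all $i\in S$, and denote this vertex by $z(e)$.

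Let $e,e'\in F'$ differ only in coordinate $i$. If $i\in S$, then $e_{S-i}=e'_{S-i}$, and otherwise $e_S=e'_S$. Either way $z(e)=z(e')$, so $z$ is constant on the tight components of $F'$. Moreover, $p_j(z(e)\mid e_{S-i})>0$ for $i\in S$, so some edge of $F$ contains both $z(e)$ and the nonempty tuple $e_{S-i}$. Thus $F'$ is scattered.

Each $p_j(\,\cdot\mid\sigma)$ sums to $1$, so Lemma \ref{lemma:race} gives $\PP[e\in F']\geq\frac1k\sum_v\min_{i\in S}p_j(v\mid e_{S-i})$. Whether $e$ is $(j,S)$-stable depends only on the pair $(e_S,e_j)$. If $(\tau,v)$ is such a stable pair, then $\min_{i\in S}p_j(v\mid\tau_{S-i})\geq\rho\, p_j(v\mid\tau)$. Consequently,
$$\EE\,\mu(F')\geq\frac1k\sum_\tau\PP[X_S=\tau]\sum_v\min_{i\in S}p_j(v\mid\tau_{S-i})\geq\frac\rho k\,\PP[X\text{ is $(j,S)$-stable}]\geq\frac{\rho\gamma}k.$$

\medskip
In both cases there is a scattered subgraph of weight at least $\rho\gamma/k=\Omega_k(\Delta^{-1/\ell})$.
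\end{proof}

\section{Colourings without long tight paths}

\subsection{Few colours}\label{sect:few}

We first treat the range in which the degrees are subexponential in $k$. Here no search for a stable level is needed, because one rule is stable at every edge: each side picks a nearby edge, with an exponential preference for large overlap. The rule resembles the clustering method of Miller, Peng and Xu \cite{MPX}.

\begin{lemma}\label{lemma:overlap}
Let $F$ be a $k$-graph of maximum degree at most $\Delta$, where $\Delta\geq1$. Then $F$ has a scattered subgraph that contains all but at most $\frac{1+\ln(k^2\Delta)}{k}|F|$ of its edges.
\end{lemma}

\begin{proof}
Let $\theta=(k^2\Delta)^{1/k}$, and run a race on the edges of $F$. To each side $\pi$ assign the function $f_\pi(g)=\theta^{|\pi\cap g|}-1$, where $g\in F$. Let $F'$ consist of the edges whose $k$ sides have the same winner. All sides in a tight component of $F'$ have the same winner $g$, and they all intersect $g$. So $F'$ is scattered.

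Fix an edge $e$, and let $Z$ be the sum of $\theta^{|e\cap g|}$ over the edges $g$ that intersect $e$. This sum has at most $k\Delta$ terms, and the term $g=e$ shows that $Z\geq k^2\Delta$. Every side $\pi$ of $e$ satisfies $|e\cap g|-1\leq|\pi\cap g|\leq|e\cap g|$. Therefore Lemma \ref{lemma:race} gives
$$\PP[e\in F']\geq\frac{Z/\theta-k\Delta}{Z}\geq\frac1\theta-\frac1k\geq1-\ln\theta-\frac1k.$$
Taking the expected size of $F'$ proves the lemma.
\end{proof}

\noindent
\textbf{Construction.} Let $H$ be a $k$-graph with $xn$ edges, where $x\geq1/2$, and let $\Delta=8k^2x$.
\begin{itemize}
\item Let $U$ be the set of vertices of degree more than $\Delta$. Give colour $r$ to every edge that intersects $U$.
\item For $i=1,\dots,r-1$, apply Lemma \ref{lemma:overlap} to the uncoloured edges, and give colour $i$ to the resulting subgraph.
\item Give colour $r$ to all edges that are still uncoloured.
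\end{itemize}

\begin{theorem}\label{thm:few}
Let $r,k\geq2$, and let $n$ be sufficiently large in terms of $r$ and $k$. Then
$$\hat R_r(P_n^{(k)})\geq\left(\frac k{10r\ln k}\right)^{r-1}n.$$
\end{theorem}

\begin{proof}
Let $H$ be $r$-Ramsey for $P_n^{(k)}$ and have $xn$ edges. Then $x\geq1/2$, and we may assume that $x\leq k^{r-1}$. Colour $H$ as above. As $\Delta$ is bounded in terms of $r$ and $k$, Lemma \ref{lemma:nopath}(i) excludes a path in the first $r-1$ colours.

We have $|U|\leq kxn/\Delta=n/(8k)$. At most $\delta^{r-1}xn$ edges are coloured in the last step, where
$$\delta=\frac{1+\ln(8k^4x)}{k}\leq\frac{1+\ln 8+(r+3)\ln k}{k}\leq\frac{5r\ln k}k.$$
There is a path in colour $r$, so Lemma \ref{lemma:nopath}(ii) gives $n/8+\delta^{r-1}xn\geq n-k+1$. Hence $\delta^{r-1}x\geq1/2$, which implies the stated bound.
\end{proof}

\subsection{Many colours}\label{sect:many}

We now prove the main result. Applying Lemma \ref{lemma:main} until few edges remain would lose a logarithmic factor. We avoid this loss by lowering the maximum degree again each time the number of edges halves.

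\medskip\noindent
\textbf{Construction.} Let $\ell=\ell_k$ and $n\geq2k$, and let $H$ be a $k$-graph with $xn$ edges, where $x\geq1/2$. We perform one stage for each $y=x,x/2,x/4,\dots$ with $y\geq1/2$. At the start of stage $y$, the $k$-graph $F$ of uncoloured edges has at most $yn$ edges. Put
$$u=\lceil y^{1/(\ell+1)}\rceil,\qquad b=\lfloor n/(2k)\rfloor,\qquad\Delta=4k^2y^{\ell/(\ell+1)},\qquad t=\lceil\Delta^{1/\ell}/c_k\rceil.$$
\begin{itemize}
\item Take the $ub$ vertices of largest degree in $F$, or all vertices if there are fewer. Split them into sets $U_1,\dots,U_u$ of size at most $b$. For each $i$ in turn, give a new colour to the uncoloured edges that intersect $U_i$.
\item As $b\geq n/(4k)$, the uncoloured edges now have maximum degree at most $kyn/(ub)\leq\Delta$. Apply Lemma \ref{lemma:main} with unit weights to the uncoloured edges $t$ times in succession. Each time, give a new colour to the resulting subgraph.
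\end{itemize}
At most $(1-c_k\Delta^{-1/\ell})^tyn\leq yn/2$ edges remain uncoloured, as the next stage requires. After the last stage fewer than $n/2$ edges remain, and they receive one further colour.

\begin{theorem}\label{thm:many}
For every $k\geq2$ there is $c>0$ such that, for all $r\geq2$ and all $n$ sufficiently large in terms of $r$ and $k$,
$$\hat R_r(P_n^{(k)})\geq c\,r^{\ell_k+1}n.$$
\end{theorem}

\begin{proof}
Let $H$ be $r$-Ramsey for $P_n^{(k)}$ and have $xn$ edges. Then $x\geq1/2$, and we may assume that $x\leq r^{\ell+1}$. Colour $H$ as above.

We have $kb\leq n/2<n-k+1$. So by Lemma \ref{lemma:nopath}(ii), there is no copy of $P_n^{(k)}$ in a colour associated with a set $U_i$, or in the last colour. Every value of $\Delta$ is bounded in terms of $r$ and $k$, so Lemma \ref{lemma:nopath}(i) excludes a copy in the other colours. Therefore the colouring uses more than $r$ colours.

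On the other hand, stage $y$ uses $u+t=O_k(y^{1/(\ell+1)})$ colours. Summing this geometric series shows that the total is $O_k(x^{1/(\ell+1)})$. Hence $x=\Omega_k(r^{\ell+1})$.
\end{proof}

\subsection{Ramsey hypergraphs of bounded degree}\label{sect:degree}

Let $D_k(r)$ be the least $\Delta$ such that, for every $n$, some $k$-graph of maximum degree at most $\Delta$ is $r$-Ramsey for $P_n^{(k)}$. To bound $D_k(r)$ from below, we must cover every edge by a small number of subgraphs with bounded tight components.

\begin{lemma}\label{lemma:cover}
Let $F$ be a $k$-graph of maximum degree at most $\Delta$, where $\Delta\geq2$. Then $F$ has an edge colouring with $O_k(\Delta^{1/\ell_k}\log\Delta)$ colours in which every monochromatic tight component has at most $k^2\Delta^3$ edges.
\end{lemma}

\begin{proof}
Let $p=c_k\Delta^{-1/\ell_k}$. By Lemma \ref{lemma:main} and the minimax theorem, there is a random scattered subgraph of $F$ that contains each edge with probability at least $p$. For a local subgraph $Q$, let $y_Q$ be the probability that $Q$ is one of its tight components. For a side $\pi$, let $f_\pi(Q)=y_Q$ if $\pi$ is a side of an edge of $Q$, and $f_\pi(Q)=0$ otherwise. A side belongs to at most one tight component, so $\sum_Qf_\pi(Q)\leq1$. Also, $\sum_{Q\ni e}y_Q\geq p$ for every edge $e$.

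Run a race on the local subgraphs, and \emph{keep} an edge if all its sides have the same winner. By Lemma \ref{lemma:race}, each edge is kept with probability at least $p/k$. All sides in a tight component of kept edges have the same winner $Q$. Every edge of the component then intersects an edge of $Q$, so the component has at most $k\Delta|Q|\leq k^2\Delta^3$ edges.

Run $t=\lceil(k/p)\ln(6(k\Delta)^5)\rceil$ independent races. The event that $e$ is never kept has probability at most $1/(6(k\Delta)^5)$. It is determined by the variables $\xi_Q$ for which some edge of $Q$ intersects $e$. If the events for $e$ and $e'$ share a variable, then by locality there is a sequence of six edges from $e$ to $e'$ in which consecutive edges intersect. For given $e$, this leaves at most $(k\Delta)^5$ choices of $e'$. By the Lov\'asz Local Lemma \cite{EL}, with positive probability every edge is kept in some race. Colour each edge by the first such race.
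\end{proof}

For the upper bound, we use a variant of the coset complexes of Kaufman and Oppenheim \cite{KO}. We need no expansion property, only that tight walks branch like a tree for many steps.

\medskip\noindent
\textbf{Construction.} Let $q$ be a prime with $kr<q\leq2kr$. We use $k\times k$ matrices over $\mathbb F_q[z]/(z^{n+1})$, with all indices of rows, columns and subgroups taken modulo $k$. Let $E_{i,j}$ denote the matrix units.
\begin{itemize}
\item For $a\in\mathbb F_q$, let $x_i(a)=I+azE_{i,i+1}$. The set $A_i=\{x_i(a):a\in\mathbb F_q\}$ is a group of order $q$.
\item Let $G$ be the group generated by $A_1,\dots,A_k$. Let $K_i$ be the subgroup generated by the $A_j$ with $j\neq i$.
\item Let $H$ be the $k$-partite $k$-graph whose $i$-th part consists of the left cosets of $K_i$. Its edges are $e(g)=\{gK_1,\dots,gK_k\}$ for $g\in G$.
\end{itemize}

\begin{theorem}\label{thm:degree}
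For every $k\geq2$ and $r\geq2$,
$$\Omega_k\big((r/\log r)^{\ell_k}\big)\leq D_k(r)\leq(2kr)^{\binom k2}.$$
In particular, $D_3(r)=r^{3+o(1)}$.
\end{theorem}

\begin{proof}
If $n$ is large in terms of $k$ and $\Delta$, the colouring of Lemma \ref{lemma:cover} has no monochromatic $P_n^{(k)}$. Hence $\Delta=D_k(r)$ satisfies $r=O_k(\Delta^{1/\ell_k}\log\Delta)$, which gives the lower bound.

For the upper bound, observe that every element of $K_i$ has the same $i$-th row as $I$, because its generators do. Thus $K_1\cap\dots\cap K_k=\{I\}$, and the edges $e(g)$ are distinct. Order the rows and columns as $i+1,\dots,i+k$. Then every element of $K_i$ is upper unitriangular, and its entries at distance $d$ above the diagonal lie in $\mathbb F_qz^d$. So the vertices in the $i$-th part have degree $|K_i|\leq q^{\binom k2}$.

Consider an $r$-colouring of $H$, and let $B\subset G$ correspond to a colour class of size at least $|G|/r$. As long as some left coset of some $A_i$ contains exactly one element of $B$, delete that element. Each coset causes at most one deletion, and there are $k|G|/q<|G|/r$ cosets. So we end with a nonempty set $B'$ such that, for every $g\in B'$ and every $i$, there is $a\neq0$ with $gx_i(a)\in B'$.

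Choose $g_0\in B'$, and then $g_t=g_{t-1}x_t(a_t)\in B'$ with $a_t\neq0$ for $t=1,\dots,n-k$. For $u=1,\dots,n$, define $v_u=g_{\max(u-k,0)}K_u$. The steps strictly between $u-k$ and $u$ multiply by elements of $K_u$. Therefore $g_tK_u=v_u$ whenever $u-k\leq t<u$, and so $e(g_t)=\{v_{t+1},\dots,v_{t+k}\}$.

It remains to show that $v_1,\dots,v_n$ are distinct. Suppose that $v_u=v_{u'}$ with $u<u'$. Then $u'\equiv u\pmod k$. With $w=u'-k-u+1\in[n]$, the matrix
$$g_{u-1}^{-1}g_{u'-k}=x_u(a_u)x_{u+1}(a_{u+1})\cdots x_{u+w-1}(a_{u+w-1})$$
belongs to $K_u$. But its coefficient of $z^w$ is $a_u\cdots a_{u+w-1}E_{u,u+w}\neq0$. Its $u$-th row thus differs from that of $I$, a contradiction.
\end{proof}

The proof shows that every subgraph of $H$ of density more than $k/q$ contains $P_n^{(k)}$. For $k=3$ we have $\Delta\leq q^3$, so Lemma \ref{lemma:main} is then sharp up to the constant.

\subsection{High-dimensional expanders}\label{sect:hdx}

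Finally, we apply Lemma \ref{lemma:main} to expanders. Dikstein and Hopkins \cite{DH} proved super-exponential lower bounds on the degree of high-dimensional expanders under regularity assumptions. Our exponent is weaker than theirs, but we allow arbitrary weights and irregular links.

Let $F$ be a $k$-partite $k$-graph, and let $X$ be a random edge whose law $\mu$ has full support. We call $(F,\mu)$ a \emph{$\lambda$-expander} if the following holds for all distinct $i,j$ and all $S\subset[k]\setminus\{i,j\}$, including $S=\emptyset$. Conditioned on any value of $X_S$, every event $A$ determined by $X_i$ and every event $B$ determined by $X_j$ satisfy
\begin{equation}\label{eq:mixing}
\PP[A\cap B]\leq\PP[A]\PP[B]+\lambda\sqrt{\PP[A]\PP[B]}.
\end{equation}
By the expander mixing lemma, this holds if the weighted bipartite graph between any two parts of any link has second normalised singular value at most $\lambda$.

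\begin{theorem}\label{thm:hdx}
Let $(F,\mu)$ be a $\lambda$-expander of maximum degree $\Delta$, in which every vertex lies in $X$ with probability at most $\lambda/(k\Delta^2)$. Then $\Delta=\Omega_k(\lambda^{-\ell_k})$.
\end{theorem}

\begin{proof}
Let $p=c_k\Delta^{-1/\ell_k}$ and $\alpha=p/(2k)$. By Lemma \ref{lemma:main}, there is a scattered subgraph of weight at least $p$. Whenever its remaining edges through a side $\pi$ have positive weight less than $\alpha\PP[\pi\subset X]$, delete them. The total loss is at most $\alpha k=p/2$, so some edges survive. Let $Q$ be a tight component of the survivors, and note that $|Q|\leq k\Delta^2$.

Say that a tuple is \emph{covered} if it is contained in an edge of $Q$. For $0\leq s\leq k-1$, let $\beta_s$ be the minimum of
$$\PP[(\sigma,X_i)\text{ is covered}\mid X_S=\sigma]$$
over all $S$ of size $s$, all $i\notin S$ and all covered values $\sigma$ of $X_S$. The deletion rule ensures that $\beta_{k-1}\geq\alpha$.

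Let $s\leq k-2$, take $S,i,\sigma$ as above, and choose $j\notin S\cup\{i\}$. Condition on $X_S=\sigma$. Let $A$ and $B$ be the events that $(\sigma,X_i)$ and $(\sigma,X_j)$ are covered, respectively. Given either event, $(\sigma,X_i,X_j)$ is covered with probability at least $\beta_{s+1}$. Hence $\PP[A\cap B]\geq\beta_{s+1}\max(\PP[A],\PP[B])$. Comparing with \eqref{eq:mixing} gives $\min(\PP[A],\PP[B])\geq\beta_{s+1}-\lambda$. Thus $\beta_s\geq\beta_{s+1}-\lambda$, and $\beta_0\geq\alpha-(k-1)\lambda$.

On the other hand, $Q$ has at most $k\Delta^2$ vertices in each part, so $\beta_0\leq\lambda$. We conclude that $c_k\Delta^{-1/\ell_k}=2k\alpha\leq2k^2\lambda$.
\end{proof}

\end{document}
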